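\documentclass{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\DeclareMathOperator{\gr}{gr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Nilpotent quotients of surface groups]{An elementary proof of the $R_\infty$ property for nilpotent quotients of surface groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Twisted conjugacy; $R_\infty$ property; surface groups; lower central series; affine representations.}
\subjclass[2020]{Primary: 20E36; secondary: 20F16, 20F18, 20F40.}

\begin{abstract}
Let $G$ be the fundamental group of a closed surface of negative Euler characteristic. Dekimpe and Gon\c{c}alves proved that $G/\gamma_{c+1}(G)$ has the $R_\infty$ property exactly when $c\geq 4$ if the surface is orientable, and exactly when $c\geq 2g$ if it is a connected sum of $g+1$ projective planes. We give a short, self-contained proof of both results. The upper bounds come from a single Lie bracket, which we evaluate on $2\times 2$ matrices. The lower bounds come from explicit substitutions in the generators. The argument also shows that the $R_\infty$-solvability degree of $G$ is $2$, whether or not the surface is orientable.
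\end{abstract}

\maketitle

\section{Introduction}

Let $\varphi$ be an automorphism of a group $G$. The orbits of the action $z\cdot x=zx\varphi(z)^{-1}$ of $G$ on itself are the Reidemeister classes of $\varphi$, and $R(\varphi)$ stands for their number. If $R(\varphi)=\infty$ for every $\varphi$, then $G$ has the $R_\infty$ property. Non-elementary hyperbolic groups have this property \cite{LL,Fe}, and it is natural to ask which of their nilpotent and solvable quotients retain it. We write $G=\gamma_1(G)\supseteq\gamma_2(G)\supseteq\cdots$ for the lower central series and $G=G^{(0)}\supseteq G^{(1)}\supseteq\cdots$ for the derived series. For $c\geq1$ we put
\[ N_c(G)=G/\gamma_{c+1}(G),\qquad M_c(G)=G/G^{(2)}\gamma_{c+1}(G).\]

\begin{definition}[\cite{DG2}]
The $R_\infty$-nilpotency degree of $G$ is the infimum of those $c$ for which $N_c(G)$ has the $R_\infty$ property. Using $G/G^{(c)}$ in place of $N_c(G)$ gives the $R_\infty$-solvability degree.
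\end{definition}

After work of Gon\c{c}alves and Wong \cite{GW} and of Roman'kov \cite{Ro}, Dekimpe and Gon\c{c}alves \cite{DG1} showed that these degrees are $2r$ and $2$ for the free group of rank $r\geq2$. They treated surface groups in \cite{DG2}. For later work on Baumslag--Solitar groups and their generalizations, see \cite{DG3,SSV}.

Let $\pi_g$ be the fundamental group of the closed orientable surface of genus $g$, and $\Gamma_{g+1}$ that of the connected sum of $g+1$ projective planes. Throughout, $g\geq 2$. Our purpose is to reprove the three main results of \cite{DG2}:

\medskip

{\bf Theorem \ref{orient}.} {\it The group $N_c(\pi_g)$ has the $R_\infty$ property if and only if $c\geq4$.}

\medskip

{\bf Theorem \ref{nonorient}.} {\it The group $N_c(\Gamma_{g+1})$ has the $R_\infty$ property if and only if $c\geq 2g$.}

\medskip

{\bf Corollary \ref{solv}.} {\it The group $M_c(\pi_g)$ has the $R_\infty$ property if and only if $c\geq4$, and $\pi_g/\pi_g^{(c)}$ has it if and only if $c\geq2$.}

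\medskip

The non-orientable analogue of the last statement, which is not stated in \cite{DG2}, needs no further work (Corollary~\ref{solv2}).

The only earlier proof that we know is the original one. In the orientable case it uses Labute's presentation of the graded Lie ring of $\pi_g$ \cite{L}, Chen's basis of the free metabelian Lie ring \cite{C}, and lifting theorems for automorphisms. It ends with a comparison of eigenspace dimensions in several cases. In the non-orientable case it finds a free nilpotent subgroup of finite index, builds automorphisms of the nilpotent quotients by extracting roots in Malcev coordinates, and estimates the characteristic polynomial of a product of such automorphisms.

None of these steps is needed here, and we never determine the graded Lie ring beyond degree two. For the upper bounds it is enough that one bracket $[v_1,\dots,v_d,v_d,\dots,v_1]$ is non-zero, with $d=2$ for $\pi_g$ and $d=g$ for $\Gamma_{g+1}$. A representation by upper triangular $2\times2$ matrices shows this. For the lower bounds we use three substitutions in two letters. The only background is basic commutator calculus \cite[Chapter 5]{MKS}, Rouch\'e's theorem and elementary Galois theory.

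Several ingredients are due to others. From \cite{Ro,DG1,DG2} we keep the strategy of looking for the eigenvalue $1$, the idea of squaring a product of eigenvalues equal to $\pm1$, and the use of Pisot units of norm $-1$. In particular Lemmas~\ref{criterion}, \ref{products}, \ref{pair} and \ref{pisot} are known, and are proved here for completeness. For $d=2$ our bracket is, up to sign, one of those counted in \cite[Section 3]{DG2}. Detecting commutators by power series is Magnus's method. Maps to the two-dimensional solvable Lie algebra are familiar from the study of resonance varieties \cite{MPPS}. Finally, Lemma~\ref{moves} is an easy special case of the description, by McCarthy and Pinkall \cite{MP} and by Gadgil and Pancholi \cite{GP}, of the action of homeomorphisms on the homology of a non-orientable surface. We prove it directly, using the elementary moves of \cite[Section 3]{GP}.

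Section 2 contains everything that is common to the two families of groups. Sections 3 and 4 apply it to $\pi_g$ and to $\Gamma_{g+1}$ respectively.

\section{Preliminaries on eigenvalues and the $R_\infty$ property}

Reidemeister numbers cannot increase on passing to a quotient. So a group has the $R_\infty$ property as soon as its quotient by some characteristic subgroup has it. In particular:
\begin{itemize}
\item[(Q1)] If $M_k(G)$ has the $R_\infty$ property, then so do $N_c(G)$ and $M_c(G)$ for $c\geq k$, and so does $G/G^{(c)}$ for $c\geq2$.
\item[(Q2)] If $N_k(G)$ does not have the $R_\infty$ property, then neither do $N_c(G)$ and $M_c(G)$ for $c\leq k$. This includes $N_1(G)=G/G^{(1)}$.
\end{itemize}

Let $G$ be finitely generated, and put $\gr_k(G)=\gamma_k(G)/\gamma_{k+1}(G)$ and $L_k(G)=\gr_k(G)\otimes\C$. The commutator $[x,y]=xyx^{-1}y^{-1}$ makes $L(G)=\bigoplus_k L_k(G)$ a graded Lie algebra, generated by $V=L_1(G)$. Thus $L_k(G)$ is spanned by the brackets
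\[ [u_1,\dots,u_k]=[u_1,[u_2,\dots,[u_{k-1},u_k]\dots]],\qquad u_i\in V.\]
The space $V$ is the same for $G$, $G/G^{(2)}$, $N_c(G)$ and $M_c(G)$, and we also regard linear maps on $V$ as homomorphisms on $G$. An automorphism $\varphi$ of $G$ induces an automorphism of $L(G)$, whose restriction to $L_k(G)$ we call $\varphi_k$.

The first lemma is essentially \cite[Corollary 4.2]{Ro}; see also \cite[Lemma 2.1]{DG1}.

\begin{lemma}\label{criterion}
An automorphism $\varphi$ of a finitely generated nilpotent group $N$ has $R(\varphi)=\infty$ if and only if some $\varphi_k$ has the eigenvalue $1$.
\end{lemma}

\begin{proof}
On the finitely generated abelian group $\gr_k(N)$, the map $1-\varphi$ has infinite cokernel if $1$ is an eigenvalue of $\varphi_k$. Otherwise its kernel and cokernel are finite. Let $\gamma_{c+1}(N)=1$, and consider the central subgroups $Z=\gamma_c(N)$ and $D=\{z\varphi(z)^{-1}\mid z\in Z\}$.

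Suppose that no $\varphi_k$ has the eigenvalue $1$. By induction on $c$ there are finitely many classes in $N/Z$, represented by $x_1,\dots,x_m\in N$, say. Every class in $N$ contains some $x_jz$ with $z\in Z$, and the class of $x_jz$ depends only on $j$ and $zD$. As $Z/D$ is finite, so is $R(\varphi)$.

For the converse we may pass to a quotient and assume that $\varphi_k$ has the eigenvalue $1$ for $k=c$, but not for $k<c$. Then $Z/D$ is infinite. Also $\varphi$ has finitely many fixed points on each $\gr_k(N)$ with $k<c$, and hence finitely many on $N/Z$, say $y_1Z,\dots,y_mZ$. If $z'=yz\varphi(y)^{-1}$ with $z,z'\in Z$, then $yZ$ is fixed, so $z'\in z\,y_j\varphi(y_j)^{-1}D$ for some $j$. Each class therefore meets at most $m$ cosets of $D$ in $Z$, and $R(\varphi)=\infty$.
\end{proof}

Given an automorphism $\varphi$, we always let $v_1,\dots,v_n$ denote a basis of $V$ consisting of generalized eigenvectors of $\varphi_1$, and $\lambda_1,\dots,\lambda_n$ the corresponding eigenvalues.

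\begin{lemma}\label{products}
The eigenvalues of $\varphi_k$ are the products $\lambda_{i_1}\cdots\lambda_{i_k}$ for which $[v_{i_1},\dots,v_{i_k}]\neq0$.
\end{lemma}

\begin{proof}
The bracket is a linear surjection $V^{\otimes k}\to L_k(G)$ which intertwines $\varphi_1^{\otimes k}$ and $\varphi_k$. The tensors $v_{i_1}\otimes\dots\otimes v_{i_k}$ form a basis of generalized eigenvectors of $\varphi_1^{\otimes k}$, with eigenvalues $\lambda_{i_1}\cdots\lambda_{i_k}$. So their non-zero images are generalized eigenvectors with the same eigenvalues, and they span $L_k(G)$.
\end{proof}

To see that a bracket is non-zero we use the following metabelian group of matrices over the ring of formal power series:
\[ A=\left\{\begin{pmatrix}p&q\\0&1\end{pmatrix}\;\middle|\; p\in1+t\,\C[[t]],\ q\in t\,\C[[t]]\right\}.\]

\begin{definition}
For linear forms $\alpha,\beta\in V^*$ put
\[ X(v)=\begin{pmatrix}\alpha(v)&\beta(v)\\0&0\end{pmatrix}.\]
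The pair $(\alpha,\beta)$ is called integrable for $G$ if there is a homomorphism $\rho:G\to A$ with $\rho(x)\equiv I+tX(x) \pmod{t^2}$ for all $x\in G$.
\end{definition}

The coefficient of $t$ in $\rho(x)$ is additive in $x$. It is therefore enough to check the congruence on elements whose images span $V$. Both upper bounds will follow from the next lemma.

\begin{lemma}\label{key}
Let $d\geq2$ and let $\varphi$ be an automorphism of $M_{2d}(G)$ with $\lambda_1\cdots\lambda_d=\pm1$. Suppose that there is a pair $(\alpha,\beta)$, integrable for $G$, such that
\begin{equation}\label{condition}
\alpha(v_1)=\dots=\alpha(v_d)=1\quad\text{and}\quad\beta(v_1)\neq\beta(v_2).
\end{equation}
Then $R(\varphi)=\infty$.
\end{lemma}

\begin{proof}
Since $(\lambda_1\cdots\lambda_d)^2=1$, it suffices by Lemmas~\ref{criterion} and \ref{products} to show that
\[ w=[v_1,v_2,\dots,v_d,v_d,\dots,v_2,v_1]\]
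is non-zero in $L_{2d}(M_{2d}(G))=L_{2d}(G/G^{(2)})$.

As $A$ is metabelian, the homomorphism $\rho$ factors through $G/G^{(2)}$. If $P,Q\in A$ satisfy $P\equiv I+t^kY \pmod{t^{k+1}}$ and $Q\equiv I+t^lY' \pmod{t^{l+1}}$, with $k,l\geq1$ and constant matrices $Y,Y'$, then
\[ PQP^{-1}Q^{-1}=I+(PQ-QP)P^{-1}Q^{-1}\equiv I+t^{k+l}(YY'-Y'Y)\pmod{t^{k+l+1}}.\]
Hence $\rho\equiv I\pmod{t^k}$ on $\gamma_k(G/G^{(2)})$, and taking the coefficient of $t^k$ in degree $k$ defines a homomorphism of Lie algebras $L(G/G^{(2)})\to\mathfrak{gl}_2(\C)$ which extends $X$. With $E=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$, condition \eqref{condition} gives
\[ [X(v_2),X(v_1)]=(\beta(v_1)-\beta(v_2))E,\qquad [X(v_i),E]=E\quad(1\leq i\leq d).\]
So $w$ is mapped to $(\beta(v_1)-\beta(v_2))E\neq0$.
\end{proof}

\section{The orientable surface groups}

Let $F$ be the free group on $a_1,b_1,\dots,a_g,b_g$, so that $\pi_g$ is the quotient of $F$ by the normal closure of $r=[a_1,b_1]\cdots[a_g,b_g]$. The images $\bar a_i,\bar b_i$ of the generators form a basis of $H=\gr_1(\pi_g)\cong\Z^{2g}$, and of $V=H\otimes\C$.

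\begin{lemma}\label{pair}
For every automorphism $\varphi$ of $M=M_4(\pi_g)$ there are indices $i<j$ with $\lambda_i\lambda_j=\pm1$.
\end{lemma}

\begin{proof}
The commutator identifies $\Lambda^2H$ with $\gr_2(F)$, and $\omega=\sum_i\bar a_i\wedge\bar b_i$ corresponds to $r$. Now $r$ is central modulo $\gamma_3(F)$, and $M/\gamma_3(M)=\pi_g/\gamma_3(\pi_g)$. So the commutator map $\Lambda^2H\to\gr_2(M)$ has kernel $\Z\omega$. This kernel is preserved by $\varphi$ and $\varphi^{-1}$, whence $(\Lambda^2\varphi_1)(\omega)=\pm\omega$. The lemma follows, because the eigenvalues of $\Lambda^2\varphi_1$ are the $\lambda_i\lambda_j$ with $i<j$.
\end{proof}

\begin{lemma}\label{integrable}
For any linearly independent $u,v\in V$ there is a pair $(\alpha,\beta)$, integrable for $\pi_g$, with $\alpha(u)=\alpha(v)=1$ and $\beta(u)\neq\beta(v)$.
\end{lemma}

\begin{proof}
The map $\alpha\mapsto\alpha^\sharp=\sum_i\bigl(\alpha(a_i)\bar b_i-\alpha(b_i)\bar a_i\bigr)$ is an isomorphism $V^*\to V$. The forms $\alpha$ with $\alpha(u)=\alpha(v)=1$ make up an affine space of dimension $2g-2\geq2$. So for one of them $\alpha^\sharp$ is not on the line $\C(u-v)$. We can then choose $\beta$ with $\beta(\alpha^\sharp)=0$ and $\beta(u-v)=1$.

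Define $\rho:F\to A$ by $\rho(s)=I+tX(s)$ for each of the $2g$ generators $s$. The commutator of two elements of $A$ with first rows $(p,q)$ and $(p',q')$ has first row $(1,\,(p-1)q'-(p'-1)q)$. Therefore
\[ \rho(r)=I+t^2\sum_{i=1}^g\bigl(\alpha(a_i)\beta(b_i)-\alpha(b_i)\beta(a_i)\bigr)E=I+t^2\beta(\alpha^\sharp)E=I,\]
and $\rho$ factors through $\pi_g$.
\end{proof}

\begin{theorem}\label{orient}
The group $N_c(\pi_g)$ has the $R_\infty$ property if and only if $c\geq4$.
\end{theorem}

\begin{proof}
By (Q1) and (Q2) it is enough to show that $M_4(\pi_g)$ has the property and that $N_3(\pi_g)$ does not.

Let $\varphi$ be an automorphism of $M_4(\pi_g)$. By Lemma~\ref{pair} we can number the $v_i$ so that $\lambda_1\lambda_2=\pm1$. Lemma~\ref{integrable}, applied to $v_1,v_2$, provides an integrable pair satisfying \eqref{condition} with $d=2$. So $R(\varphi)=\infty$ by Lemma~\ref{key}.

Next consider the automorphism of $F$ given by
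\[ (a_i,b_i)\mapsto(b_i,\,a_ib_i)\qquad(1\leq i\leq g).\]
It sends $[a_i,b_i]$ to $[b_i,a_ib_i]=[a_i,b_i]^{-1}$. Commutators commute modulo $\gamma_4(F)$, so it sends $r$ to $r^{-1}$ modulo $\gamma_4(F)$. It therefore induces an automorphism $\varphi$ of $N_3(\pi_g)$. The eigenvalues of $\varphi_1$ are $\tau=(1+\sqrt5)/2$ and $-1/\tau$. A product $\tau^k(-1/\tau)^l$ equals $1$ only if $k=l$ is even, which is impossible for $1\leq k+l\leq3$. Hence $R(\varphi)<\infty$ by Lemmas~\ref{criterion} and \ref{products}.
\end{proof}

By (Q1) and (Q2), the two facts just proved also give the following.

\begin{corollary}\label{solv}
The group $M_c(\pi_g)$ has the $R_\infty$ property if and only if $c\geq4$, and $\pi_g/\pi_g^{(c)}$ has it if and only if $c\geq2$.
\end{corollary}

\section{The non-orientable surface groups}

We use the presentation
\[ \Gamma_{g+1}=\langle a_0,a_1,\dots,a_g\mid a_0^2a_1^2\cdots a_g^2=1\rangle.\]
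Let $H$ now be the abelianization of $\Gamma_{g+1}$ modulo torsion, and let $e_i\in H$ be the image of $a_i$. Then $e_1,\dots,e_g$ is a basis of $H\cong\Z^g$ and of $V=H\otimes\C$, and $e_0=-(e_1+\dots+e_g)$.

\begin{lemma}\label{allpairs}
Every pair $(\alpha,\beta)$ is integrable for $\Gamma_{g+1}$.
\end{lemma}

\begin{proof}
Every element of $A$ is a square in $A$. Indeed, each $p\in1+t\,\C[[t]]$ has a square root $s\in1+t\,\C[[t]]$, the series $1+s$ is invertible, and
\[ \begin{pmatrix}p&q\\0&1\end{pmatrix}=\begin{pmatrix}s&q/(1+s)\\0&1\end{pmatrix}^2.\]
So we can put $\rho(a_i)=I+tX(a_i)$ for $1\leq i\leq g$, and take for $\rho(a_0)$ a square root of $(\rho(a_1)^2\cdots\rho(a_g)^2)^{-1}$.
\end{proof}

Two more lemmas are needed for the lower bound. Call a basis $(h_1,\dots,h_g)$ of $H$ \emph{realizable} if it is the image of $(e_1,\dots,e_g)$ under an automorphism of $\Gamma_{g+1}$.

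\begin{lemma}\label{moves}
A realizable basis remains realizable if we permute its vectors, change the sign of one of them, or add twice one of them to another.
\end{lemma}

\begin{proof}
The substitutions
\[ (a,b)\mapsto(b,\;b^{-2}ab^2)\qquad\text{and}\qquad(a,b)\mapsto(a^2b,\;b^{-1}a^{-1}b)\]
are automorphisms of the free group on $a,b$ which fix $a^2b^2$. This is clear for the first. The second sends the free basis $(a,z)$, where $z=ab$, to $(az,z)$, and it sends $a^2b^2=azb$ to $(az)z(z^{-1}b)=azb$. (They are the usual crosscap transposition and Dehn twist.) Applied to two consecutive generators, with the others fixed, they define automorphisms of $\Gamma_{g+1}$.

Let an automorphism $\psi$ of $\Gamma_{g+1}$ send $(e_0,\dots,e_g)$ to $(h_0,\dots,h_g)$. Precomposing $\psi$ with the automorphisms above replaces two consecutive entries $(h,h')$ of this tuple by $(h',h)$ or by $(h'+2h,-h)$. So we may permute the $g+1$ entries at will, and for any $i\neq j$ we may perform the move
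\[ (h_i,h_j)\mapsto(h_i+2h_j,\,-h_j).\]
For $i=0$, its only effect on $(h_1,\dots,h_g)$ is to change the sign of $h_j$. For $i,j\geq1$, the move followed by this change of sign adds $2h_j$ to $h_i$.
\end{proof}

The next lemma, with its proof, is a special case of \cite[Lemma 2.4]{DG1}.

\begin{lemma}\label{pisot}
If a product of $k$ roots of $f(x)=x^g-4x^{g-1}-(-1)^g$, with repetitions allowed, is equal to $1$, then $2g$ divides $k$.
\end{lemma}

\begin{proof}
The roots $\theta_1,\dots,\theta_g$ have product $-1$. On the unit circle $|4x^{g-1}|>|x^g-(-1)^g|$, so by Rouch\'e's theorem $g-1$ of the roots, say $\theta_2,\dots,\theta_g$, have modulus less than $1$. It follows that $f$ is irreducible over $\Q$. Otherwise it would have a non-constant monic factor in $\Z[x]$ with all roots of modulus less than $1$ and with constant term $\pm1$.

Suppose that $\prod_i\theta_i^{k_i}=1$, where $\sum_i k_i=k$. The Galois group permutes the roots transitively, so we may assume that $k_1$ is the smallest exponent. Dividing by $(\theta_1\cdots\theta_g)^{k_1}$ gives $\prod_{i\geq2}\theta_i^{k_i-k_1}=(-1)^{k_1}$. Taking moduli shows that $k_i=k_1$ for all $i$. Hence $k_1$ is even and $k=gk_1$.
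\end{proof}

\begin{theorem}\label{nonorient}
The group $N_c(\Gamma_{g+1})$ has the $R_\infty$ property if and only if $c\geq2g$.
\end{theorem}

\begin{proof}
By (Q1) and (Q2) it is enough to show that $M_{2g}(\Gamma_{g+1})$ has the property and that $N_{2g-1}(\Gamma_{g+1})$ does not.

An automorphism $\varphi$ of $M_{2g}(\Gamma_{g+1})$ induces an automorphism of $H$, so $\lambda_1\cdots\lambda_g=\det\varphi_1=\pm1$. As $v_1,\dots,v_g$ is a basis of $V$, there is a pair $(\alpha,\beta)$ satisfying \eqref{condition} with $d=g$. It is integrable by Lemma~\ref{allpairs}, so $R(\varphi)=\infty$ by Lemma~\ref{key}.

Starting from $(e_1,\dots,e_g)$, Lemma~\ref{moves} shows that the basis
\[ \bigl(e_2,\;\dots,\;e_g,\;(-1)^ge_1+4e_g\bigr)\]
is realizable. An automorphism realizing it induces an automorphism $\varphi$ of $N_{2g-1}(\Gamma_{g+1})$, and the matrix of $\varphi_1$ is the companion matrix of $f$. By Lemmas~\ref{products} and \ref{pisot}, none of $\varphi_1,\dots,\varphi_{2g-1}$ has the eigenvalue $1$. So $R(\varphi)<\infty$ by Lemma~\ref{criterion}.
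\end{proof}

As in Section 3, applying (Q1) and (Q2) to the same two facts gives the solvable version.

\begin{corollary}\label{solv2}
The group $M_c(\Gamma_{g+1})$ has the $R_\infty$ property if and only if $c\geq2g$, and $\Gamma_{g+1}/\Gamma_{g+1}^{(c)}$ has it if and only if $c\geq2$.
\end{corollary}

\begin{thebibliography}{99}

\bibitem{C} K.-T. Chen, \emph{Integration in free groups}, Ann. of Math. (2) \textbf{54} (1951), 147--162.

\bibitem{DG1} K. Dekimpe and D. L. Gon\c{c}alves, \emph{The $R_\infty$ property for free groups, free nilpotent groups and free solvable groups}, Bull. Lond. Math. Soc. \textbf{46} (2014), 737--746; arXiv:1303.1346.

\bibitem{DG2} K. Dekimpe and D. L. Gon\c{c}alves, \emph{The $R_\infty$ property for nilpotent quotients of surface groups}, arXiv:1505.07974.

\bibitem{DG3} K. Dekimpe and D. L. Gon\c{c}alves, \emph{The $R_\infty$-property for nilpotent quotients of Baumslag--Solitar groups}, J. Group Theory, doi:10.1515/jgth-2018-0182; arXiv:1809.02947.

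\bibitem{Fe} A. L. Fel'shtyn, \emph{The Reidemeister number of any automorphism of a Gromov hyperbolic group is infinite}, Zap. Nauchn. Sem. POMI \textbf{279} (2001), 229--240.

\bibitem{GP} S. Gadgil and D. Pancholi, \emph{Homeomorphisms and the homology of non-orientable surfaces}, Proc. Indian Acad. Sci. Math. Sci. \textbf{115} (2005), 251--257; arXiv:math/0607693.

\bibitem{GW} D. L. Gon\c{c}alves and P. Wong, \emph{Twisted conjugacy classes in nilpotent groups}, J. Reine Angew. Math. \textbf{633} (2009), 11--27.

\bibitem{L} J. P. Labute, \emph{On the descending central series of groups with a single defining relation}, J. Algebra \textbf{14} (1970), 16--23.

\bibitem{LL} G. Levitt and M. Lustig, \emph{Most automorphisms of a hyperbolic group have very simple dynamics}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{33} (2000), 507--517.

\bibitem{MPPS} D. A. M\u{a}cinic, \c{S}. Papadima, C. R. Popescu and A. I. Suciu, \emph{Flat connections and resonance varieties: from rank one to higher ranks}, arXiv:1312.1439.

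\bibitem{MKS} W. Magnus, A. Karrass and D. Solitar, \emph{Combinatorial group theory}, 2nd ed., Dover, New York, 1976.

\bibitem{MP} J. D. McCarthy and U. Pinkall, \emph{Representing homology automorphisms of nonorientable surfaces}, preprint, Max-Planck-Institut f\"ur Mathematik, Bonn, 1985.

\bibitem{Ro} V. Roman'kov, \emph{Twisted conjugacy classes in nilpotent groups}, J. Pure Appl. Algebra \textbf{215} (2011), 664--671.

\bibitem{SSV} W. Sgobbi, D. C. Silva and D. Vendr\'uscolo, \emph{The $R_\infty$-nilpotency degree of some lollipop GBS groups}, arXiv:2610.14204.

\end{thebibliography}

\end{document}
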